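\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\cT}{\mathsf{t}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\cmp}[1]{\langle #1\rangle}

\title{\bf Four-point amplitudes in two-dimensional loop models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study four-point functions of diagonal fields in lattice models of non-intersecting loops.
Their transfer matrix amplitudes contain universal factors that depend only on the loop weights.
We obtain a closed formula for all these factors as a sum of determinants over Farey fractions
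and an explicit pole term. We prove that they have the polynomial structure and the degrees
conjectured by Nivesvivat, Ribault and Jacobsen. The formula applies in particular to cluster
connectivities of the Potts model and to one-point functions on the torus.
\end{abstract}

\section{Introduction}

Four-point functions of critical loop models, such as the $O(n)$ and Potts models, are expected to be
sums of conformal blocks over the spectrum found in \cite{DSZ}. The coefficients of these sums are not
products of three-point constants. They contain one more factor, a rational function of the loop weights,
which is already visible on a finite lattice. It was discovered numerically for cluster connectivities
of the Potts model \cite{HGJS} and was then used in their bootstrap computation \cite{HJS}.

We consider four diagonal fields, that is, four marked points on the sphere that change the weights of
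loops. A loop has weight $n$ if it does not separate the points, and weight $w_i$ if it separates the
point $i$ from the others. It has weight $w_s$, $w_t$ or $w_u$ if it splits them as $12|34$, $14|23$ or
$13|24$. Let the pairs $12$ and $34$ lie at the two ends of a cylinder of length $\ell$. Then the four-point
function is a sum of terms $A_\Lambda\Lambda^\ell$ over eigenvalues of the transfer matrix. Apart from
one sector without through-lines, the eigenvalues belong to modules $W_{r,z}$ with $2r$ through-lines and
a twist $z$, where $z^{2r}=1$.

Nivesvivat, Ribault and Jacobsen \cite{NRJ} observed that $A_\Lambda$ depends on $w_s,w_t,w_u$ through a
factor $c_{r,z}$ which is the same for all lattice sizes, couplings and eigenvalues in $W_{r,z}$. They
found the same factor in the structure constants given by the numerical bootstrap. They conjectured that,
suitably normalized, it is the sum of a pole in $w_s$ and a polynomial $d_{r,z}$ in all the weights, with
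\begin{equation}\label{degrees}
\deg_n d_{r,z}\le r(r-1),\qquad \deg_{w_s}d_{r,z}\le\lfloor r/2\rfloor,\qquad
\deg_{w_t}d_{r,z}=\deg_{w_u}d_{r,z}=r.
\end{equation}
These polynomials were reconstructed from numerical data for $r\le3$, and in the Potts case for $r\le6$
and partly up to $r=10$. Similar observations on the torus were made in \cite{RRJ}.

The existence of the universal factor was recently explained in \cite{Roux,RJS,Full}, for fields with legs
as well. There it is expressed as a diagram containing a Jones--Wenzl projector of the periodic
Temperley--Lieb algebra \cite{LM}. The projector has exponentially many terms, and to our knowledge these
diagrams have been evaluated only for small $r$. A probabilistic four-point formula is given in \cite{CLE},
where a comparison with the projectors by means of the skein algebra is announced.

Here we calculate $c_{r,z}$ for all $r$ and $z$ and for arbitrary weights. The answer is a sum of $O(r^2)$
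determinants of size less than $r$, one for each fraction $b/a\in[0,2)$ with $a\le r$. We prove the
polynomiality of $d_{r,z}$ and the degrees \eqref{degrees}, and we find the pole term. The main tool is an
inversion formula in the skein algebra of the four-punctured sphere. If a curve is written as
$\gamma=X+X^{-1}$ in a ring of formal difference operators, then the elements $X^{-k}$, taken over all
curves, are dual to the Chebyshev basis with respect to a trace. All our statements are exact on a finite
lattice. We do not prove convergence to a conformal field theory, so the identification of $c_{r,z}$ with
a factor of the conformal structure constants is not part of our result.

The plan is the following. Section~\ref{S-N} fixes the notation and describes the difference operators.
The results are stated in section~\ref{S-R}. In section~\ref{S-T} we reduce the lattice problem to an
identity in the skein algebra. This identity and the properties of its coefficients are derived in
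section~\ref{S-C}. An auxiliary lemma is checked in appendix~\ref{A-1}.

\section{Notation}\label{S-N}

We write $n=-q-q^{-1}$ and assume throughout that $q$ is not a root of unity. The weights
$w_1,\dots,w_4$ are arbitrary complex numbers. We always put $\sigma=z+z^{-1}$ and regard functions of
$\sigma$ as functions of $z$. Let
\begin{equation}
\begin{gathered}
\chi_m=q^{2m}+q^{-2m},\qquad \mu_m(z)=zq^m+z^{-1}q^{-m},\qquad
\kappa_r(z)=\prod_{m=1}^{r-1}(\chi_m-z^2-z^{-2}),\\
\omega_{ij}(z)=\sigma^2+\sigma w_iw_j+w_i^2+w_j^2-4 .
\end{gathered}
\end{equation}
Chebyshev polynomials are normalized by $T_k(\sigma)=z^k+z^{-k}$ and
$U_{k-1}(\sigma)=(z^k-z^{-k})/(z-z^{-1})$. We also set
\begin{equation}
R_s=w_1w_2+w_3w_4,\qquad R_t=w_1w_4+w_2w_3,\qquad R_u=w_1w_3+w_2w_4 .
\end{equation}

The four-punctured sphere is the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the half-turns about
the integer points. By a \emph{curve} we mean an isotopy class of simple loops that split the punctures
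into two pairs. Every curve is the image $\gamma_v=\gamma_{-v}$ of a straight line with primitive
direction $v=(a,b)\in\mathbb Z^2$. The minimal number of intersections of $\gamma_{a,b}$ and
$\gamma_{a',b'}$ is $2|ab'-a'b|$. The splitting depends only on $v$ modulo $2$. We number the punctures so that
\[
\cs=\gamma_{0,1},\qquad \cT=\gamma_{1,0},\qquad \cu=\gamma_{1,1}
\]
have weights $w_s$, $w_t$, $w_u$. The weight of $\gamma_v$ is denoted by $w_v$, and the corresponding
one of $R_s,R_t,R_u$ by $R_v$.

The skein algebra $\Sk$ is spanned by link diagrams on this surface. A crossing equals the sum of its two
smoothings with coefficients $q^{1/2}$ and $q^{-1/2}$. A contractible loop equals $n$, and a loop around
the puncture $i$ equals $w_i$. The product $fg$ is obtained by laying $f$ over $g$. The empty diagram and
the powers of curves form a basis of $\Sk$ \cite{Prz}. The weight of a loop configuration is therefore
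given by the linear functional
\begin{equation}
\Phi(1)=1,\qquad \Phi(\gamma_v^k)=w_v^k .
\end{equation}
We use the Chebyshev basis \cite{FG,Thu,Bou}. For primitive $v=(a,b)$ with $a\ge1$ and for $k\ge1$ put
$\vartheta_{kv}=T_k(\gamma_v)$. The elements $\vartheta_{a,b}$ with $a\ge1$, $b\in\mathbb Z$ form a basis
of a complement of $\mathbb C[\cs]$. The Dehn twist along $\cs$ is an automorphism $\tau$ of $\Sk$ with
$\tau\cs=\cs$ and $\tau\vartheta_{a,b}=\vartheta_{a,b+2a}$. With a suitable orientation, two curves that
meet twice obey \cite{BP}
\begin{equation}\label{Farey}
\gamma_v\gamma_{v'}=q^{\epsilon}\gamma_{v+v'}+q^{-\epsilon}\gamma_{v-v'}+R_{v+v'},
\qquad \epsilon=ba'-ab'=\pm1 .
\end{equation}

We now introduce the ring $\Ps$ of formal difference operators. Its element $f$ is a sequence of rational
functions $\cmp f_m(z)$, $m\in\mathbb Z$, that vanish for large positive $m$. The product is
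\begin{equation}\label{prod}
\cmp{fg}_m(z)=\sum_{i+j=m}\cmp f_i(q^jz)\,\cmp g_j(q^{-i}z).
\end{equation}
This is the usual product of the infinite matrices $f_{ij}=\cmp f_{j-i}(zq^{-i-j})$. The largest $m$ with
$\cmp f_m\neq0$ is the \emph{order} of $f$. Orders add under multiplication. Every non-zero element has an
inverse, which is found component by component.

The next lemma is a form of the tridiagonal representation of the Askey--Wilson algebra \cite{Zhe}
(see also \cite{Hik}). It is verified in our normalization in appendix~\ref{A-1}.

\begin{lemma}\label{L-rep}
There is an algebra homomorphism $\pi:\Sk\to\Ps$ such that the only non-zero components of the images of
$\cs$ and $\gamma_{1,b}$ are
\begin{equation}\label{rep}
\cmp{\cs}_0=\sigma,\qquad \cmp{\gamma_{1,b}}_1=z^b,\qquad \cmp{\gamma_{1,b}}_0=\alpha_b(z),\qquad
\cmp{\gamma_{1,b}}_{-1}=z^{-b}\beta(z),
\end{equation}
where
\begin{equation}\label{albe}
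\alpha_b(z)=\frac{\sigma R_{1,b+1}-nR_{1,b}}{\sigma^2-n^2},\qquad
\beta(z)=\frac{\omega_{12}(z)\,\omega_{34}(z)}{(\sigma^2-4)(\sigma^2-n^2)} .
\end{equation}
\end{lemma}

Here and below we omit the symbol $\pi$. Every primitive $(a,b)$ with $a\ge2$ is a sum of two vectors as in
\eqref{Farey} with smaller positive first coordinates. Hence \eqref{Farey}--\eqref{rep} give the components
of all curves recursively. Induction on $a$ shows that
\begin{equation}\label{top}
\cmp{\vartheta_{a,b}}_a=z^b,\qquad \cmp{\vartheta_{a,b}}_m=0\quad(m>a),\qquad
\cmp{\tau f}_m=z^{2m}\cmp f_m .
\end{equation}
Indeed, the product of leading components $z^b$ and $z^{b'}$ of orders $a$ and $a'$ is
$q^{ba'-ab'}z^{b+b'}$, and multiplication of the $m$-th component by $z^{2m}$ is an automorphism of $\Ps$.

Finally, \eqref{prod} gives
\begin{equation}\label{sact}
\cmp{\cs f}_r=\mu_r(z)\cmp f_r,\qquad \cmp{f\cs}_r=\mu_r(z^{-1})\cmp f_r .
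\end{equation}
We will use the following operators on $\Sk$, known from the theory of the $q$-Onsager algebra \cite{Ter18}:
\begin{equation}\label{Delta}
\begin{gathered}
\Delta_mf=\cs^2f+f\cs^2-\chi_m\,\cs f\cs+(\chi_m^2-4)f,\\
\cmp{\Delta_mf}_r=(\chi_m-\chi_r)(\chi_m-z^2-z^{-2})\cmp f_r .
\end{gathered}
\end{equation}
The second line follows from \eqref{sact}. In particular, $\Delta_m$ annihilates the $m$-th component.

\section{Determinant formula for the amplitudes}\label{S-R}

Consider a cylinder with $L$ sites on each boundary. A diagram on it is a collection of non-intersecting
lines and loops, each site being either empty or the end of a line. Diagrams are multiplied by gluing.
The product is zero if the occupied sites do not match, and contractible loops are replaced by $n$.
A \emph{through-line} joins the two boundaries. The transfer matrix $\TM$ is an arbitrary linear combination
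of diagrams. Neither criticality nor integrability is assumed.

We close the ends of the cylinder by two fixed linear combinations of diagrams in discs. The first disc
contains the punctures $1,2$ and the second contains $3,4$, so that the circumference is the curve $\cs$.
This turns a diagram $Y$ into an element $[Y]\in\Sk$. Only diagrams with an even number of occupied sites
on each boundary contribute, and we keep only those. All coefficients are independent of $w_s,w_t,w_u$.
The four-point function is
\begin{equation}
C(\ell)=\Phi\bigl([\TM^\ell]\bigr).
\end{equation}

The standard module $W_{r,z}$, $r\ge1$, is spanned by diagrams with $2r$ line ends on the lower boundary and
$L$ sites on the upper one \cite{GL}. Diagrams with fewer than $2r$ through-lines are set to zero, and the
rotation $\Omega$ of the lower ends by one step acts as $z$. In the module $W_0$ there are no lower ends,
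and non-contractible loops are replaced by $w_s$.

\subsection{General weights}

For coprime $a,b$ with $1\le a\le r$ we introduce an $(r-a)\times(r-a)$ matrix $\mathcal N$ and a
polynomial $D^{(r)}_{a,b}$ in $\lambda$:
\begin{equation}\label{Ddef}
\begin{gathered}
\mathcal N_{jk}=\lambda\,\delta_{j,k+a-1}-\cmp{\gamma_{a,b}}_{a-1+k-j}\bigl(zq^{r-a+1-j-k}\bigr),
\qquad j,k=1,\dots,r-a,\\
D^{(r)}_{a,b}(\lambda|z)=z^{-b(r-a+1)}\det_{r-a}\mathcal N .
\end{gathered}
\end{equation}
The empty determinant equals $1$. Let $\mathcal H_w$ be the linear map on polynomials in $\lambda$ defined by
\begin{equation}
\mathcal H_w\,U_{k-1}(\lambda)=T_k(w),\qquad k\ge1 .
\end{equation}
For $z^{2r}=1$ we put
\begin{equation}\label{ddef}
d_{r,z}=\frac{\kappa_r(z)}{r}\sum_{a=1}^r\ \sum_{\substack{0\le b<2a\\ \gcd(a,b)=1}}
\mathcal H_{w_{a,b}}\,D^{(r)}_{a,b}(\lambda|z).
\end{equation}
Some entries of $\mathcal N$ may have poles at $z=\pm1$. The determinant has none by theorem~\ref{T-pol},
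and one should set $z=\pm1$ after expanding it. For $z=\pm1$ we also define
\begin{equation}
\rho_{ij}=\prod_{\substack{0<k<r\\ r-k\ \mathrm{odd}}}\omega_{ij}(zq^k)\times
\begin{cases}1,& r\text{ even},\\ w_i+zw_j,& r\text{ odd}.\end{cases}
\end{equation}

\begin{theorem}\label{T-main}
Let $w_s\ne\pm(q^m+q^{-m})$ for all $m\ge1$. Then
\begin{equation}\label{Cexp}
C(\ell)=B_0(\ell)+\sum_{1\le r\le L/2}\ \sum_{z^{2r}=1}c_{r,z}\,B_{r,z}(\ell),
\end{equation}
where
\begin{equation}\label{cdef}
c_{r,z}=\frac1{2\kappa_r(z)}\left(d_{r,z}-\delta_{z^2,1}\,\frac{z\,\rho_{12}\,\rho_{43}}{w_s-\mu_r(z)}\right).
\end{equation}
The functions $B_0(\ell)=\cmp{[\TM^\ell]}_0\big|_{\sigma=w_s}$ and $B_{r,z}(\ell)=\cmp{[\TM^\ell]}_r(z)$
are linear combinations of the matrix elements of $\TM^\ell$ in $W_0$ and $W_{r,z}$ respectively, with
coefficients independent of $\ell$. The functions $B_{r,z}$ do not depend on $w_s,w_t,w_u$.
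\end{theorem}

Thus, for an eigenvalue in $W_{r,z}$, the ratio of its amplitudes at two choices of $w_s,w_t,w_u$ is the
ratio of the two values of \eqref{cdef}.

\begin{theorem}\label{T-pol}
The product $\kappa_r(z)D^{(r)}_{a,b}(\lambda|z)$ belongs to $\mathbb Z[n,w_1,\dots,w_4,\lambda,z^{\pm1}]$.
For $z^{2r}=1$ the quantity $r\,d_{r,z}$ is a polynomial in the eight loop weights with coefficients in
$\mathbb Z[z]$, and its degrees obey \eqref{degrees}.
\end{theorem}

For example, $d_{1,z}=w_t+zw_u$ and
\begin{equation}\label{d2}
2d_{2,z}=(n^2-\sigma^2)\bigl(T_2(w_t)+z^2T_2(w_u)+\sigma w_s\bigr)
+(\sigma R_u-nR_t)w_t+z^2(\sigma R_t-nR_u)w_u .
\end{equation}
If all eight weights equal $n$, the marked points have no effect, and these formulas indeed give $c_{2,z}=0$.

\subsection{Cluster connectivities of the Potts model}

Let the loops be the boundaries of Fortuin--Kasteleyn clusters, let $n^2=Q$, and set $w_1=\dots=w_4=0$.
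Write $c(w_s,w_t,w_u)$ for \eqref{cdef}. The probability $P_{aaaa}$ that the four points lie in one cluster
has the factor $c_{aaaa}=c(0,0,0)$. Two distinct clusters are separated by a positive even number of loops.
Therefore the probability $P_{aabb}$ has the factor
\[
c_{aabb}=\tfrac12\,c(n,0,0)+\tfrac12\,c(-n,0,0)-c(0,0,0),
\]
and $c_{abab}$ is obtained in the same way from the third argument. This gives the amplitude ratios for all
$W_{r,z}$. For $r=4$ and $z^4=1$, up to terms linear in $w_s,w_t,w_u$, which do not contribute,
\begin{multline}
8c_{4,z}=T_4(w_t)+T_4(w_u)+2z^2T_2(w_s)
+\frac{(Q-2)(Q-4)}{(Q-2)^2-\sigma^2}\bigl(T_2(w_t)+T_2(w_u)\bigr)\\
-\delta_{z^2,1}\,\frac{4z(Q-1)^2(Q-4)}{Q\bigl(w_s-z(Q^2-4Q+2)\bigr)} .
\end{multline}
Together with \eqref{d2} this reproduces the ratios fitted numerically in \cite{HGJS,HJS}:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
(r,z^2)&c_{aabb}/c_{aaaa}&c_{abab}/c_{aaaa}\\ \hline
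(2,1)&\dfrac1{1-Q}&\dfrac{2-Q}2\\
(4,-1)&\dfrac{2-Q}2&\dfrac{(Q-1)(Q-4)}4\\
(4,1)&-\dfrac{Q^5-7Q^4+15Q^3-10Q^2+4Q-2}{2(Q^2-3Q+1)}&-\dfrac{(Q^2-4Q+2)(Q^2-3Q-2)}4
\end{array}
\]

\subsection{One-point functions on the torus}

Now close the cylinder into a torus by an annulus with one puncture. Let contractible loops have weight
$n'=-q^2-q^{-2}$, loops around the puncture weight $w'$, and all other loops weight $w$. The corresponding
skein algebra has the relations \eqref{Farey} and the presentation of appendix~\ref{A-1} with
$w_2=w_3=w_4=0$ and $w_1^2=w'+2$ \cite{BP}. A curve $\gamma_{a,b}$ now meets $\cs$ in $a$ points, and the
smoothings have coefficients $q^{\pm1}$. Section~\ref{S-T} then applies with $m$ through-lines in place of
$2m$. Hence \eqref{Cexp} and \eqref{cdef} hold with these $w_i$ and with $w_s=w_t=w_u=w$, where $r\le L$
is now the number of through-lines.

If $w'=n'$, then $\alpha_b=0$ and $\beta=1$. Each curve is the sum of two mutually inverse operators with a
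single component \cite{FG}, and by \eqref{Dxi} below our formula reduces to
\begin{equation}
c_{r,z}=\frac1{2r}\sum_{b=0}^{2r-1}z^{-b}\,T_{\gcd(r,b)}(w).
\end{equation}
These are the multiplicities in the torus partition function of \cite{DSZ}.

\section{Transfer matrix and skein algebra}\label{S-T}

In section~\ref{S-C} we prove that for every $f\in\Sk$
\begin{equation}\label{Phiexp}
\Phi(f)=\cmp f_0\big|_{\sigma=w_s}+\sum_{r\ge1}\ \sum_{z^{2r}=1}c_{r,z}\,\cmp f_r(z),
\end{equation}
where $c_{r,z}$ is given by \eqref{cdef} and all the values on the right are finite. Here we deduce
theorem~\ref{T-main} from this identity.

By \eqref{top}, a loop configuration that meets $\cs$ in fewer than $2r$ points has zero $r$-th component.
Hence \eqref{Phiexp} with $f=[\TM^\ell]$ gives \eqref{Cexp}. The functions $B_{r,z}$ do not involve
$w_s,w_t,w_u$, and it remains to relate them to the standard modules.

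Let $F$ and $\bar F$ be the non-contractible loops on the cylinder laid over and under all lines. These braid
transfer matrices commute with every diagram (see, for instance, \cite{MS}), and
$[FY]=\cs[Y]$, $[\bar FY]=[Y]\cs$. When such a loop crosses $2m>0$ through-lines, only the two uniform
smoothings preserve all of them. Thus, modulo diagrams with fewer through-lines,
\begin{equation}\label{FO}
F=q^m\Omega+q^{-m}\Omega^{-1},\qquad \bar F=q^{-m}\Omega+q^m\Omega^{-1},
\end{equation}
which also fixes the direction of $\Omega$. It follows that $F^2+\bar F^2-\chi_mF\bar F+\chi_m^2-4$ maps
diagrams with at most $2m$ through-lines to diagrams with fewer than $2m$. Therefore
\[
P=\prod_{r<m\le L/2}\bigl(F^2+\bar F^2-\chi_mF\bar F+\chi_m^2-4\bigr)
\]
is a combination of diagrams with at most $2r$ through-lines. Modulo diagrams with fewer than $2r$, we can
write $P=\sum_iY_iY_i'$, where $Y_i$ and $Y_i'$ are glued along $2r$ line ends.

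Let $r\ge1$ and $z^{2r}=1$. By \eqref{Delta},
\begin{equation}\label{BW}
B_{r,z}(\ell)\prod_{r<m\le L/2}(\chi_m-\chi_r)(\chi_m-z^2-z^{-2})=\sum_i\cmp{[\TM^\ell Y_iY_i']}_r(z).
\end{equation}
The product on the left is non-zero, because $z$ is a root of unity and $q$ is not. The functional
$Y\mapsto\cmp{[YY_i']}_r(z)$ vanishes if $Y$ has fewer than $2r$ through-lines. By \eqref{FO} and \eqref{sact}
it is multiplied by $z$ when $Y$ is replaced by $Y\Omega$. So it is a functional on $W_{r,z}$, and
\eqref{BW} is the required combination of matrix elements. For $r=0$ the argument is the same: the factors
become $(\chi_m-2)(\chi_m+2-w_s^2)\ne0$, and a non-contractible loop acts as $w_s$. This proves
theorem~\ref{T-main}.

Let us also connect \eqref{Phiexp} with the diagrams of \cite{Roux,RJS}. Insert the Jones--Wenzl projector
of $W_{r,z}$ into the $2r$ lines of $\cT^r$ and call the result $f$. The elements $F$ and $\bar F$ act on the
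projector as $\mu_r(z)$ and $\mu_r(z^{-1})$, so by \eqref{sact} only the term $(r,z)$ survives in
\eqref{Phiexp}. The projector equals $\frac1{2r}\sum_{b=0}^{2r-1}z^{-b}\Omega^b$ modulo diagrams with fewer
through-lines, so $\cmp f_r(z)=1$. Hence $c_{r,z}=\Phi(f)$ is the value of this diagram.

\section{Calculation of the amplitudes}\label{S-C}

\subsection{The trace and the dual basis}

Let $\ct$ denote the constant term of the Laurent expansion at $z=\infty$. For $f\in\Ps$ put
$\tr f=\ct\cmp f_0$. Rescaling $z$ does not change the constant term, so \eqref{prod} gives
\begin{equation}\label{trace}
\tr(fg)=\sum_m\ct\bigl(\cmp f_m\cmp g_{-m}\bigr)=\tr(gf).
\end{equation}

Take $f\in\Sk$ of order at most $N$. The element $\Delta_1\cdots\Delta_Nf$ has no components with $m\ge1$.
By \eqref{top} it is a polynomial $h(\cs)$. Modulo commutators with $\cs$, the operator $\Delta_m$ is left
multiplication by $(\chi_m-2)(\chi_m+2-\cs^2)$. Hence
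\begin{equation}\label{gh}
g(\cs)f-h(\cs)\in[\cs,\Sk],\qquad \cmp f_0=\frac{h(\sigma)}{g(\sigma)},\qquad
g(\sigma)=\prod_{m=1}^N(\chi_m-2)(\chi_m+2-\sigma^2).
\end{equation}
In particular, $\cmp f_0$ is a rational function of $\sigma$ whose finite poles lie among $\pm(q^m+q^{-m})$, $m\ge1$.

For each curve $\delta$ choose an orientation-preserving homeomorphism that carries $\delta$ to $\cs$, taking
the identity for $\delta=\cs$. It maps $\Sk$ onto the skein algebra with permuted weights $w_i$. Composing it
with the map of lemma~\ref{L-rep}, we get a homomorphism $\pi_\delta:\Sk\to\Ps$. It sends $\delta$ to
the operator $\sigma$ of order zero, and every other curve to an operator of positive order. Put
$\varphi_\delta(f)=\cmp{\pi_\delta f}_0$. Then \eqref{gh} holds for any curve $\gamma$ in place of $\cs$,
with $\varphi_\gamma(f)$ in place of $\cmp f_0$.

Let $\Gamma\in\Ps$ have positive order. A series $\psi\in\mathbb C((z^{-1}))$ can be re-expanded in powers of
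$\sigma^{-1}$. Substituting $\Gamma$ for $\sigma$, we obtain an element $\psi[\Gamma]\in\Ps$. The map
$\psi\mapsto\psi[\Gamma]$ is a ring homomorphism.

\begin{lemma}\label{L-tr}
For any two distinct curves $\gamma,\delta$, any $f\in\Sk$ and any $\psi\in\mathbb C((z^{-1}))$,
\begin{equation}\label{trct}
\tr\bigl(\pi_\delta f\cdot\psi[\pi_\delta\gamma]\bigr)=\ct\bigl(\varphi_\gamma(f)\,\psi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_\delta\gamma$. Apply $\pi_\delta$ to the relation $g(\gamma)f-h(\gamma)\in[\gamma,\Sk]$,
multiply by $(\psi/g)[\Gamma]$ and take the trace. The commutator drops out by \eqref{trace}, and we find
\[
\tr\bigl(\pi_\delta f\cdot\psi[\Gamma]\bigr)=\tr\bigl((\varphi_\gamma(f)\psi)[\Gamma]\bigr).
\]
It is therefore enough to show that $\tr\psi[\Gamma]=\ct\psi$ for all $\psi$. Any $\psi$ is the sum of
$\ct\psi$, a finite combination of $z^k+z^{-k}$ with $k\ge1$, and a series in negative powers of $z$. The last
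part gives an operator of negative order, whose trace is zero. Thus \eqref{trct} holds for the pair
$\gamma,\delta$ as soon as
\begin{equation}\label{cheb0}
\tr\pi_\delta T_k(\gamma)=0,\qquad k\ge1 .
\end{equation}

Suppose first that $\gamma$ and $\delta$ meet twice. Then $\Gamma$ is one of the tridiagonal operators
\eqref{rep}, and $\cmp{\Gamma^k}_0$ is a sum over walks of length $k$ on $\mathbb Z$ from $0$ to $0$ with steps
$0,\pm1$. A stay at the site $j$ contributes $\alpha_b(zq^{-2j})$. A pair of opposite steps along the link
$(j,j+1)$ contributes $\beta(zq^{-2j-1})$. As $z\to\infty$ we have $\alpha_b\to0$ and $\beta\to1$. Hence
$\tr\Gamma^k=\ct\sigma^k$, which gives \eqref{cheb0}.

For such pairs we may now use \eqref{trct} with $\psi=1$, and obtain $\tr\pi_\delta f=\tr\pi_\gamma f$ for all
$f\in\Sk$. The Farey graph is connected, so any two curves are joined by a chain of curves in which neighbours
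meet twice. Consequently $\tr\pi_\delta f$ does not depend on $\delta$ at all. For an arbitrary pair this gives
$\tr\pi_\delta T_k(\gamma)=\tr\pi_\gamma T_k(\gamma)=\ct(z^k+z^{-k})=0$.
\end{proof}

For primitive $v=(a,b)$ with $a\ge1$ and for $k\ge1$ define
\begin{equation}
\xi_{kv}=z^{-k}[\gamma_v]=\bigl(\gamma_v^{-1}+\gamma_v^{-3}+2\gamma_v^{-5}+5\gamma_v^{-7}+\dots\bigr)^k\in\Ps .
\end{equation}
For all $a\ge1$ and $b\in\mathbb Z$ the operator $\xi_{a,b}$ has order $-a$ and leading component $z^{-b}$.

\begin{lemma}\label{L-dual}
The coefficient of $\vartheta_{a,b}$ in an element $f\in\Sk$ equals $\tr(f\xi_{a,b})$. Moreover,
$\cmp{\vartheta_{a,b}}_0\to0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{trct} to $f=T_j(\delta)$ with $j\ge1$ and to $\psi=z^{-k}$ with $k\ge0$. For $k\ge1$ the operator
on the left has negative order. For $k=0$ its trace is $\ct(z^j+z^{-j})=0$. Hence
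\[
\varphi_\gamma\bigl(T_j(\delta)\bigr)=O(z^{-1}),\qquad \delta\ne\gamma .
\]
For $\gamma=\cs$ this is the second statement. Next, $\varphi_\gamma(T_j(\gamma))=z^j+z^{-j}$ and
$\varphi_\gamma(1)=1$. Thus for any $f$ and $k\ge1$ the coefficient of $T_k(\gamma)$ in $f$ is
$\ct(\varphi_\gamma(f)z^{-k})$. For $\gamma\ne\cs$ we rewrite it by means of \eqref{trct} with $\delta=\cs$
and get the first statement.
\end{proof}

\subsection{The determinants and their denominators}\label{ss-den}

Let $v=(a,b)$ be primitive with $1\le a\le r$. The expansion
$(\sigma-\lambda)^{-1}=\sum_{k\ge1}U_{k-1}(\lambda)z^{-k}$ gives
\[
G:=(\gamma_v-\lambda)^{-1}=\sum_{k\ge1}U_{k-1}(\lambda)\,\xi_{kv}.
\]
Pass to the matrices $f_{ij}=\cmp f_{j-i}(zq^{r-i-j})$. Then $\cmp G_{-r}(z)=G_{r0}$, and $G_{j0}=0$ for $j<a$.
The equations $\sum_j(\gamma_v-\lambda)_{ij}G_{j0}=\delta_{i0}$ with $0\le i\le r-a$ form a triangular system for
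$G_{a0},\dots,G_{r0}$. Its diagonal entries are $(zq^{r-a-2i})^b$, and their product is $z^{b(r-a+1)}$. By
Cramer's rule $G_{r0}$ is the expression \eqref{Ddef}. Hence
\begin{equation}\label{Dxi}
D^{(r)}_{a,b}(\lambda|z)=\sum_{1\le k\le r/a}U_{k-1}(\lambda)\,\cmp{\xi_{ka,kb}}_{-r}(z).
\end{equation}

Now let $(a,b)$ be any vector with $1\le a\le r$. We claim that
\begin{equation}\label{integr}
\kappa_r(z)\cmp{\xi_{a,b}}_{-r}(z)\in\mathbb Z[n,w_1,\dots,w_4,z^{\pm1}] .
\end{equation}
Put $y_j=\Delta_1\cdots\Delta_{r-1}\vartheta_{r,j}$ for $j\in\mathbb Z$. By \eqref{Delta} its only component with
$m\ge1$ is $\cmp{y_j}_r=Kz^j\kappa_r(z)$, where $K=\prod_{m=1}^{r-1}(\chi_m-\chi_r)\ne0$. By
lemma~\ref{L-dual} and \eqref{trace}, the coefficient of $\vartheta_{a,b}$ in $y_j$ is
\[
K\ct\bigl(z^j\kappa_r(z)\cmp{\xi_{a,b}}_{-r}\bigr).
\]
We have $y_{j+2r}=\tau y_j$. Each of $y_0,\dots,y_{2r-1}$ is a finite combination of basis elements, and the
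$\tau$-orbit of $\vartheta_{a,b}$ is infinite. So this coefficient vanishes for all but finitely many $j$.
Therefore the left-hand side of \eqref{integr} is a Laurent polynomial in $z$.

To find the ring of its coefficients we treat $q,w_1,\dots,w_4$ as independent variables. The expansions of
\eqref{albe} at $z=\infty$ have coefficients in $\mathbb Z[q^{\pm1},w_1,\dots,w_4]$. This property is preserved
by the recursion \eqref{Farey} and by inversion of an operator with leading component $z^b$. Hence it holds for
the components of $\xi_{a,b}$. The substitution $q\to q^{-1}$ reverses the product \eqref{prod} and fixes the
operators \eqref{rep}. It turns \eqref{Farey} into the same relation with $v$ and $v'$ exchanged. So it fixes
all curves and all $\xi_{a,b}$, and the coefficients are polynomials in $q+q^{-1}=-n$. This proves
\eqref{integr}, and with \eqref{Dxi} it proves theorem~\ref{T-pol} except for the degrees.

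\subsection{Twisted inversion and the expansion of $\Phi$}

Fix $N\ge1$ and an auxiliary twist $\zeta$. Let $v=(a,b)$ run over $1\le a\le N$, $0\le b<2a$, and let $(m,z)$
run over $1\le m\le N$, $z^{2m}=\zeta$. Both sets have $N(N+1)$ elements. For generic $\zeta$ define the square
matrices
\[
M_{v;(m,z)}=\cmp{\vartheta_v}_m(z),\qquad \widetilde M_{(m,z);v}=\frac1{2m}\cmp{\xi_v}_{-m}(z).
\]
The entry $(M\widetilde M)_{vv'}$ is a rational function of $\zeta$. By \eqref{top}, \eqref{trace} and
lemma~\ref{L-dual}, the coefficient of $\zeta^{-j}$ in its expansion at infinity is
\[
\sum_m\ct\bigl(z^{2mj}\cmp{\vartheta_v}_m\cmp{\xi_{v'}}_{-m}\bigr)
=\tr\bigl(\tau^j(\vartheta_v)\,\xi_{v'}\bigr)=\delta_{j0}\,\delta_{vv'} .
\]
Thus $M\widetilde M=1$ identically in $\zeta$.

We now let $\zeta\to1$, following the roots $z$ continuously. The function $\kappa_m$ does not vanish at roots
of unity, so $\widetilde M$ is regular at $\zeta=1$ by \eqref{integr}. It is block triangular, and its diagonal
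blocks $z^{-b}/2m$ are invertible Vandermonde matrices. Therefore $M=\widetilde M^{-1}$ is also regular at
$\zeta=1$. In view of \eqref{top}, all values $\cmp f_r(z)$ with $f\in\Sk$ and $z^{2r}=1$ are finite.

For $z^{2r}=1$ introduce
\begin{equation}\label{edef}
e_{r,z}=\frac1{2r}\sum_{a=1}^r\sum_{b=0}^{2a-1}\cmp{\xi_{a,b}}_{-r}(z)\,\vartheta_{a,b}\in\Sk ,
\qquad \mathcal I=\mathbb C[\cs]+(\tau-1)\Sk .
\end{equation}
The functionals $\cmp{\,\cdot\,}_r(z)$ vanish on $\mathcal I$, and the $\vartheta_{a,b}$ with $0\le b<2a$ form a
basis of $\Sk/\mathcal I$. The equations $\widetilde MM=M\widetilde M=1$ at $\zeta=1$ therefore say that
\begin{equation}\label{compl}
\cmp{e_{r,z}}_m(y)=\delta_{mr}\delta_{yz}\quad(m\ge1,\ y^{2m}=1),\qquad
f-\sum_{r,z}\cmp f_r(z)\,e_{r,z}\in\mathcal I\quad(f\in\Sk).
\end{equation}
The functional $\Phi(f)-\cmp f_0|_{\sigma=w_s}$ is $\tau$-invariant and is zero on $\mathbb C[\cs]$. So it
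vanishes on $\mathcal I$. Applying it to \eqref{compl}, we arrive at \eqref{Phiexp} with
\begin{equation}\label{ce}
c_{r,z}=\Phi(e_{r,z})-\cmp{e_{r,z}}_0\big|_{\sigma=w_s}.
\end{equation}
Since $\Phi(\vartheta_{kv})=T_k(w_v)$ for primitive $v$, a comparison of \eqref{edef} with \eqref{ddef} and
\eqref{Dxi} gives
\begin{equation}\label{Phie}
\Phi(e_{r,z})=\frac{d_{r,z}}{2\kappa_r(z)} .
\end{equation}
This is the first term of \eqref{cdef}.

\subsection{The pole term}

In this subsection $z$ is a fixed root of $z^{2r}=1$, and $\sigma$ denotes the argument of the zeroth component.
By \eqref{sact} and \eqref{compl},
\begin{equation}\label{eig}
\bigl(\cs-\mu_r(z)\bigr)e_{r,z}\in\mathcal I,\qquad e_{r,z}\bigl(\cs-\mu_r(z^{-1})\bigr)\in\mathcal I .
\end{equation}
The zeroth component of an element of $\mathcal I$ is a polynomial in $\sigma$, while $\cmp{e_{r,z}}_0$ vanishes
at infinity by lemma~\ref{L-dual}. Hence for some constants $\varrho_{r,z}$ and $\varrho'_{r,z}$
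\[
\cmp{e_{r,z}}_0=\frac{\varrho_{r,z}}{\sigma-\mu_r(z)}=\frac{\varrho'_{r,z}}{\sigma-\mu_r(z^{-1})} .
\]
If $z\ne\pm1$, then $\mu_r(z)\ne\mu_r(z^{-1})$, and so $\varrho_{r,z}=0$.

Let $z=\pm1$. We apply \eqref{compl} to $f=\cT^r$, for which $\cmp f_r=1$. The numbers $\mu_m(\pm1)$ with
$m\ge1$ are pairwise distinct. Therefore $\varrho_{r,z}$ is the residue of $\cmp{\cT^r}_0$ at $\sigma=\mu_r(z)$.

To find it we evaluate $\cmp{\cT^r}_0$ at the point $zq^re^\varepsilon$, $\varepsilon\to0$, as the sum over walks
used in the proof of lemma~\ref{L-tr}. A closed walk of length $r$ can stay at the site $j\ge0$ only if
$2j+1\le r$, and can use the link $(j,j+1)$ only if $2j+2\le r$. Thus $\alpha_0$ and $\beta$ occur only at the
points $zq^ke^\varepsilon$ with $k\ge1$, and they are singular only for $k=1$. This value is reached by a single
walk. It makes $\lfloor r/2\rfloor$ steps forward, stays once if $r$ is odd, and returns. With
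$\{k\}=q^k-q^{-k}$ we have from \eqref{albe}
\begin{gather*}
\beta(zq^k)=\frac{\omega_{12}(zq^k)\,\omega_{34}(zq^k)}{\{k-1\}\{k\}^2\{k+1\}}\quad(k\ge2),\qquad
\beta(zqe^\varepsilon)=\frac{\omega_{12}(zq)\,\omega_{34}(zq)}{2\varepsilon\{1\}^2\{2\}}+O(1),\\
\alpha_0(zqe^\varepsilon)=\frac{(w_1+zw_2)(w_4+zw_3)}{2\varepsilon\{1\}}+O(1).
\end{gather*}
The links of this walk have $k=r-1,r-3,\dots$, and $\kappa_r(\pm1)=\prod_{k=1}^{r-1}\{k\}^2$. For either parity
of $r$ we get
\[
\cmp{\cT^r}_0=\frac{\rho_{12}\,\rho_{43}}{2\varepsilon\{r\}\,\kappa_r(z)}+O(1),\qquad
\sigma-\mu_r(z)=z\{r\}\varepsilon+O(\varepsilon^2).
\]
Hence $\varrho_{r,z}=z\rho_{12}\rho_{43}/\bigl(2\kappa_r(z)\bigr)$. Substituting this and \eqref{Phie} into
\eqref{ce}, we obtain \eqref{cdef}. The proof of \eqref{Phiexp} is complete.

\subsection{The degrees}

By \eqref{Dxi}, the term $(a,b)$ of \eqref{ddef} has degree at most $r/a$ in $w_{a,b}$. The weight $w_s$ occurs
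only for even $a$, so its degree is at most $\lfloor r/2\rfloor$. The terms $(1,0)$ and $(1,1)$ contain
$T_r(w_t)$ and $z^{-r}T_r(w_u)$, so the degrees in $w_t$ and $w_u$ are exactly $r$.

The degree of $\kappa_r$ in $n$ is $r(r-1)$. By \eqref{Phie} it remains to show that the coefficients of
$e_{r,z}$ stay bounded as $q\to\infty$ with $w_1,\dots,w_4$ fixed.

We first show that the coefficients of $\cs\vartheta_{a,b}$ are $O(q^a)$, using Kauffman's estimate of a state
sum \cite{Kau}. The passage to the Chebyshev basis does not involve $q$, so we may replace $\vartheta_{a,b}$ by
a family of parallel straight curves that meets $\cs$ in $2a$ points. The state in which all smoothings have
coefficient $q^{1/2}$ contributes $q^a$. Its lift to the plane consists of infinite staircases, so it has no
contractible loops. Changing one of these smoothings multiplies the coefficient by $q^{-1}$. It also merges two
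loops or splits one, and this raises the number of contractible loops by at most one. As $n=O(q)$, every state
is $O(q^a)$.

Now write $e_{r,z}=e^{(1)}+\dots+e^{(r)}$ according to the value of $a$ in \eqref{edef}. The part $e^{(r)}$ does not
depend on $q$. Left multiplication by $\cs$ acts on $\Sk/\mathcal I$ and does not increase $a$. Its block
$S_{aa'}$ from level $a'$ to level $a$ is $O(q^{a'})$. The first relation \eqref{eig} reads
\[
\bigl(\mu_r(z)-S_{aa}\bigr)e^{(a)}=\sum_{a<a'\le r}S_{aa'}\,e^{(a')} .
\]
For $a<r$ the operator on the left is $zq^r\bigl(1+O(q^{-1})\bigr)$. Descending induction on $a$ gives
$e^{(a)}=O(1)$. This completes the proof of theorem~\ref{T-pol}.

\section*{Conclusion}

We have calculated the universal factors in all amplitudes of four diagonal fields on the sphere, and of one
diagonal field on the torus. They are given by the single formula \eqref{cdef}, which extends the multiplicities
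of \cite{DSZ} to arbitrary weights at the punctures and has the structure predicted in \cite{NRJ}. The derivation
rests on lemma~\ref{L-dual}. That lemma also expresses the structure constants of the Chebyshev basis as the
constant terms $\tr(\vartheta_v\vartheta_{v'}\xi_{v''})$, to be compared with their description by scattering
diagrams \cite{Bou}.

Two cases are not covered. If $q$ is a root of unity, separate terms of \eqref{Cexp} can be singular, and the limit
must be taken in the whole sum. For external fields with legs the skein algebra is replaced by a bimodule, and an
analogue of lemma~\ref{L-dual} for systems of arcs remains to be found.

\appendix

\section{Proof of lemma~\ref{L-rep}}\label{A-1}

Put $R_0=w_1w_2w_3w_4+w_1^2+w_2^2+w_3^2+w_4^2$. By the theorem of Bullock and Przytycki \cite{BP}, the algebra
$\Sk$ is generated by $\cs,\cT,\cu$ with the defining relations
\begin{equation}\label{BP1}
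\begin{aligned}
q\,\cs\cT-q^{-1}\cT\cs&=(q^2-q^{-2})\cu+(q-q^{-1})R_u,\\
q\,\cT\cu-q^{-1}\cu\cT&=(q^2-q^{-2})\cs+(q-q^{-1})R_s,\\
q\,\cu\cs-q^{-1}\cs\cu&=(q^2-q^{-2})\cT+(q-q^{-1})R_t,
\end{aligned}
\end{equation}
and
\begin{equation}\label{BP2}
\mathsf C:=q\,\cs\cT\cu-q^2\cs^2-q^{-2}\cT^2-q^2\cu^2-qR_s\cs-q^{-1}R_t\cT-qR_u\cu=R_0-n^2 .
\end{equation}
We check these relations for the operators \eqref{rep}.

Since $\sigma\alpha_b+n\alpha_{b+1}=R_{1,b+1}$, the operators \eqref{rep} satisfy \eqref{Farey} for the products
$\cs\gamma_{1,b}$ and $\gamma_{1,b}\cs$. This gives the first and third relations \eqref{BP1}. It also shows that
the images of $\cs,\cT,\cu$ determine the stated images of all $\gamma_{1,b}$.

For the second relation put $\eta(z)=(R_t+zR_u)/(z-z^{-1})$. Direct expansion of \eqref{albe}, with
$\sigma^2-n^2=(qz-q^{-1}z^{-1})(q^{-1}z-qz^{-1})$, gives
\begin{gather}
z\alpha_0(z)-q^{\pm1}\alpha_1(z)=\eta(q^{\pm1}z),\label{eta}\\
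E(z):=(\sigma^2-n^2)\beta(z)=\sigma^2+R_s\sigma+R_0-4-\eta(z)\eta(z^{-1}).\label{E}
\end{gather}
Let $J=q\,\cT\cu-q^{-1}\cu\cT$. The components $\cmp J_{\pm2}$ vanish by \eqref{prod}. Next,
\[
\cmp J_1=\bigl(qz\alpha_0(qz)-q^{-1}\alpha_1(qz)\bigr)-\bigl(q^{-1}z\alpha_0(q^{-1}z)-q\alpha_1(q^{-1}z)\bigr)
=\eta(z)-\eta(z)=0,
\]
and $\cmp J_{-1}(z)=\beta(z)\cmp J_1(z^{-1})=0$. The remaining component is
\[
\cmp J_0=\frac{E(qz)-E(q^{-1}z)}{z-z^{-1}}+(q-q^{-1})\alpha_0\alpha_1 .
\]
Using \eqref{eta} at $z$ and at $z^{-1}$, we find
\[
\eta(qz)\eta(q^{-1}z^{-1})-\eta(q^{-1}z)\eta(qz^{-1})=(q-q^{-1})(z-z^{-1})\alpha_0\alpha_1 .
\]
So the last term of \eqref{E} cancels the product $\alpha_0\alpha_1$. The other terms give
$\cmp J_0=(q^2-q^{-2})\sigma+(q-q^{-1})R_s$, as required.

The relations \eqref{BP1} imply that $\mathsf C$ commutes with $\cs,\cT,\cu$ \cite{Zhe,Ter11}. As it commutes with
$\cs$, it has only a zeroth component by \eqref{sact}. As it commutes with $\cT$, this rational function is
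invariant under $z\to q^2z$, and hence is constant. We compute the constant at $z=\infty$. From \eqref{E},
$\beta=1+R_sz^{-1}+(R_0+n^2-4)z^{-2}+O(z^{-3})$, while $\alpha_b=O(z^{-1})$. Therefore
\begin{align*}
\cmp{\cT\cu}_0&=qz\beta(qz)+qz^{-1}\beta(q^{-1}z)+\alpha_0\alpha_1\\
&=q\sigma+R_s+q^{-1}(R_0+n^2-4)z^{-1}+O(z^{-2}),
\end{align*}
and $\cmp{\cT^2}_0$, $\cmp{\cu^2}_0$ both tend to $2$. Thus
$\cmp{\mathsf C}_0=R_0+n^2-4-2(q^2+q^{-2})=R_0-n^2$, which is \eqref{BP2}. \qed

\end{document}
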